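\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhproblem}[theorem]{RH problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Kcrit}{K^{\mathrm{crit}}_{\alpha}}

\begin{document}

\title{Non-intersecting squared Bessel paths: \\
an elementary proof of the critical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ non-intersecting squared Bessel paths with parameter
$\alpha>-1$ that run from a common point $a>0$ to the origin. Kuijlaars,
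Mart\'{\i}nez-Finkelshtein and Wielonsky found the double scaling limit of the
correlation kernel at the time when the paths reach the hard edge. Their proof
is a steepest descent analysis of a $3\times3$ Riemann-Hilbert problem. We
give a short proof of their theorem, for all values of the parameters and with
locally uniform convergence. Up to an explicit factor, the Laplace transform
of the kernel is a Taylor polynomial. This gives an exact double integral for
finite $n$, with an elementary integrand and with the contours of the limiting
kernel. The limit is then taken by dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW1,KMW2} studied
$n$ squared Bessel paths with parameter $\alpha>-1$ that leave from $a>0$,
arrive at $0$, and are conditioned not to meet in between. The paths run for a
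time $1/(2n)$, and time is rescaled to the interval $0\le t\le1$. For large
$n$ the lowest paths keep a positive distance from the hard edge $x=0$ until a
critical time $t^*$. This time and the associated scaling constant are
\begin{equation}\label{tstar}
 t^*=\frac{a}{a+1},\qquad c^*=t^*(1-t^*).
\end{equation}
The lowest paths are described by the Airy kernel before $t^*$ and by the
Bessel kernel after $t^*$, see \cite{KMW1}. The main theorem of \cite{KMW2}
describes the transition, and our purpose is to prove it in a simple way.

The model involves the two weights
\begin{equation}\label{weights}
 w_{j,n}(y)=y^{(\alpha+j-1)/2}\exp\left(-\frac{ny}{t(1-t)}\right)
 I_{\alpha+j-1}\left(\frac{2n\sqrt{ay}}{t}\right),\qquad y>0,\quad j=1,2,
\end{equation}
where $I_\nu$ is the modified Bessel function of the first kind. With
$n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$, put
\[
 \mathcal W_n=\operatorname{span}\{\,y^kw_{j,n}(y)\ :\ 0\le k<n_j,\ j=1,2\,\}.
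\]
The positions at time $t$ form the biorthogonal ensemble \cite{Bo} that pairs
$\mathcal W_n$ with the polynomials of degree less than $n$. Its correlation
kernel is
\begin{equation}\label{defK}
 K_n(x,y;t)=\sum_{k=0}^{n-1}x^kQ_k(y),
\end{equation}
where $Q_0,\dots,Q_{n-1}$ is the basis of $\mathcal W_n$ that is dual to
$1,y,\dots,y^{n-1}$ under integration over $(0,\infty)$. Thus for every $x>0$,
\begin{align}
 & K_n(x,\cdot\,;t)\in\mathcal W_n, \label{K1}\\
 & \int_0^\infty K_n(x,y;t)\,y^k\,dy=x^k,\qquad k=0,\dots,n-1. \label{K2}
\end{align}
These are the only properties of $K_n$ that we use. In \cite{KMW2} the same
kernel is written in terms of a Riemann-Hilbert (RH) problem, by means of the
Christoffel-Darboux formula of \cite{DK}. To confirm that the conventions
agree, we check \eqref{K1} and \eqref{K2} for that expression in
Appendix~\ref{app}.

\subsection{Statement of the result}

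The limiting kernel involves two contours, see Figure~\ref{fig:contours}. The
first is a clockwise loop $\Gamma$ in the left half-plane that touches the
imaginary axis at $0$. The second is a counterclockwise loop $\Sigma$ that
begins and ends at $+\infty$ and goes around $\Gamma\cup[0,\infty)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
 \draw[dashed] (0,0)--(4.5,0);
 \fill (0,0) circle (1.5pt) node[below right]{$0$};
 \draw[thick] (-0.5,0) circle (0.5);
 \draw[thick,->] (-0.52,0.5)--(-0.42,0.5);
 \node at (-0.5,0.9) {$\Gamma$};
 \draw[thick] (4.5,2)--(0,2) arc (90:270:2) -- (4.5,-2);
 \draw[thick,->] (2.4,2)--(2.2,2);
 \draw[thick,->] (2.2,-2)--(2.4,-2);
 \node at (4,1.6) {$\Sigma$};
\end{tikzpicture}
\caption{The contours in \eqref{Kcrit}. The dashed line is the branch cut.}
\label{fig:contours}
\end{figure}

\begin{theorem}\label{main}
Let $\alpha>-1$ and $a>0$. For $x,y>0$ and $\tau\in\R$,
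\begin{equation}\label{limit}
 \lim_{n\to\infty}\frac{c^*}{n^{3/2}}
 K_n\left(\frac{c^*x}{n^{3/2}},\frac{c^*y}{n^{3/2}};
 t^*-\frac{c^*\tau}{\sqrt n}\right)=\Kcrit(x,y;\tau),
\end{equation}
where, with $0<\arg u,\arg v<2\pi$,
\begin{equation}\label{Kcrit}
 \Kcrit(x,y;\tau)=\frac1{(2\pi i)^2}\int_{u\in\Gamma}\int_{v\in\Sigma}
 \frac{u^\alpha}{v^\alpha}\,
 e^{\tau/u+1/(2u^2)-\tau/v-1/(2v^2)}\,e^{xu-yv}\,\frac{du\,dv}{v-u}.
\end{equation}
The convergence is uniform for $(x,y,\tau)$ in compact subsets of
$(0,\infty)^2\times\R$.
\end{theorem}

This is \cite[Theorem 1.2]{KMW2}, where the limit is stated pointwise.

By Cauchy's theorem the precise shape of the contours does not matter, since
$e^{\tau/u+1/(2u^2)}$ decays faster than any power of $u$ as $u\to0$ in narrow
sectors around the imaginary axis. We take for $\Gamma$ the circle
$|u+\frac12|=\frac12$, and for $\Sigma$ the set of points at distance $2$ from
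$[0,\infty)$. It is convenient to reflect both contours in the origin.

\begin{definition}\label{def:contours}
We let $\gamma$ be the circle $|u-\frac12|=\frac12$, and $H$ the Hankel loop
formed by the points at distance $2$ from $(-\infty,0]$. Both are oriented
counterclockwise.
\end{definition}

Replace $(u,v)$ by $(-u,-v)$ in \eqref{Kcrit}. The change of sign in $v-u$ is
compensated by reversing the orientation of the circle, and so
\begin{equation}\label{Kcrit2}
 \Kcrit(x,y;\tau)=\frac1{(2\pi i)^2}\int_{v\in H}\int_{u\in\gamma}
 \frac{u^\alpha F(1/u)}{v^\alpha F(1/v)}\,e^{yv-xu}\,\frac{du\,dv}{v-u},
 \qquad F(z)=e^{-\tau z+z^2/2}.
\end{equation}
Here and below all powers are principal branches.

We show in Proposition~\ref{prop:exact} that, up to a factor that tends to
$1$, the rescaled kernel for finite $n$ is exactly the integral
\eqref{Kcrit2} with $F(z)$ replaced by a function of the form
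$e^{-\beta z}(1-\delta z)^{-n}$. On the line $\Re z=1$, which is the image of
$\gamma$ under $z=1/u$, the modulus of such a function is largest at $z=1$.
This allows us to take the limit under the integral sign.

\subsection{Relation to earlier work}

The proof in \cite{KMW2} applies the Deift-Zhou method, with a new local
parametrix on a shrinking disk. A shorter route is known, which has three
stages. First, the kernel is written as a double integral whose integrand
contains two Bessel functions. This formula is due to Desrosiers and Forrester
\cite[Proposition 5]{DF}. Second, one performs an asymptotic analysis near a
saddle point at which the two contours meet. This was done by Delvaux and
Vet\H{o} \cite[Section 2.4]{DV} and by Forrester and Liu
\cite[Theorem 1.2]{FL}, see also the recent paper of Kuan \cite{Ku}. The
outcome is again a double integral of Bessel functions, and the third stage,
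carried out in \cite{DV}, identifies it with \eqref{Kcrit}. These papers also
treat several times, matrix products or perturbed endpoints, which we do not
consider. The proof below needs no saddle point analysis and no estimates of
Bessel functions. Its contours are fixed and disjoint, and it arrives directly
at \eqref{Kcrit}.

Our ingredients have the following precedents. The change of basis in
Section~\ref{sec:phi} is standard for these weights, see \cite{CV} and
\cite[Section 4]{DF}. It shows that the model is a polynomial ensemble of
additive derivative type; multiple orthogonal polynomial ensembles of that
type are studied by Wolfs \cite{Wo}. For ensembles of derivative type, Kieburg
\cite[Corollary III.3]{Ki} and Claeys and Zhang \cite[Theorem 1]{CZ} express
the kernel as a double integral involving the Fourier or Laplace transform of
the weight. Proposition~\ref{prop:exact} is a version of their formula for the
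present model, with other contours. We do not rely on their results, and
derive it from Hermite's classical interpolation formula. A circle through the
origin also appears in \cite[Theorem 2]{CZ}, where the limit is a deformed
Bessel kernel.

\section{Two transformations of the kernel}\label{sec2}

In this section $n\ge1$ and $t\in(0,1)$ are fixed.

\subsection{The first transformation}

The first transformation is the rescaling in \eqref{limit}.

\begin{definition}
We put
\begin{equation}\label{defKtilde}
 \widetilde K_n(x,y)=\frac{c^*}{n^{3/2}}
 K_n\left(\frac{c^*x}{n^{3/2}},\frac{c^*y}{n^{3/2}};t\right),\qquad
 \beta=\frac{ac^*\sqrt n}{t^2},\qquad
 \delta=\frac{c^*}{t(1-t)\sqrt n},
\end{equation}
and for $\nu>-1$ and $y>0$,
\begin{equation}\label{defphi}
 \phi_\nu(y)=\left(\frac y\beta\right)^{\nu/2}I_\nu\big(2\sqrt{\beta y}\big)
 =\sum_{m=0}^\infty\frac{\beta^m}{m!}\,\frac{y^{\nu+m}}{\Gamma(\nu+m+1)}.
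\end{equation}
\end{definition}

The rescaling preserves \eqref{K2}. It turns the weights \eqref{weights} into
constant multiples of $e^{-\delta y}\phi_\alpha(y)$ and
$e^{-\delta y}\phi_{\alpha+1}(y)$.

\subsection{The $\phi$-functions}\label{sec:phi}

We need three classical identities.

\begin{lemma}
For $\nu>-1$ and $y>0$ we have
\begin{align}
 y\,\phi_\nu(y)&=(\nu+1)\phi_{\nu+1}(y)+\beta\phi_{\nu+2}(y), \label{rec}\\
 \int_0^\infty\phi_\nu(s)e^{-vs}\,ds&=v^{-\nu-1}e^{\beta/v},
 \qquad\Re v>0, \label{laplace}\\
 \phi_\nu(y)&=\frac1{2\pi i}\int_Hv^{-\nu-1}e^{\beta/v}e^{vy}\,dv.
 \label{hankel}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{rec}, compare coefficients in \eqref{defphi}. The other two
identities follow term by term from Euler's and Hankel's integrals for the
Gamma function,
\[
 \int_0^\infty\frac{s^\mu e^{-vs}}{\Gamma(\mu+1)}\,ds=v^{-\mu-1},\qquad
 \frac{y^\mu}{\Gamma(\mu+1)}=\frac1{2\pi i}\int_Hv^{-\mu-1}e^{vy}\,dv,
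\]
with $\mu=\nu+m$. Sum and integral may be interchanged by absolute
convergence. Indeed, in \eqref{laplace} taking absolute values replaces $v$ by
$\Re v$, and in \eqref{hankel} we have $|\beta/v|\le\beta/2$ on $H$.
\end{proof}

By \eqref{rec} and induction, $y^k\phi_\nu(y)$ is a linear combination of
$\phi_\nu,\phi_{\nu+1},\dots,\phi_{\nu+2k}$. Since $2(n_1-1)\le n-1$ and
$1+2(n_2-1)\le n-1$, property \eqref{K1} gives
\begin{equation}\label{expansion}
 \widetilde K_n(x,y)=e^{-\delta y}\sum_{k=0}^{n-1}b_k(x)\,\phi_{\alpha+k}(y)
\end{equation}
for certain coefficients $b_k(x)$.

\subsection{The second transformation}

The second transformation is the Laplace transform in $y$. It determines the
coefficients in \eqref{expansion}.

\begin{lemma}\label{lem:taylor}
Fix $x>0$. Then $q(v)=\sum_{k=0}^{n-1}b_k(x)v^{n-1-k}$ is the Taylor
polynomial of order $n-1$ at $v=\delta$ of the function
\begin{equation}\label{defg}
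 g(v)=v^{\alpha+n}e^{-\beta/v}e^{(\delta-v)x}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{expansion} and \eqref{laplace},
\[
 \int_0^\infty\widetilde K_n(x,y)\,e^{(\delta-v)y}\,dy
 =v^{-\alpha-n}e^{\beta/v}q(v),\qquad\Re v>0.
\]
The integral converges absolutely in this half-plane, so it may be
differentiated under the integral sign. By \eqref{K2}, its $k$th derivative at
$v=\delta$ is $(-x)^k$ for $k=0,\dots,n-1$. It therefore equals
$e^{(\delta-v)x}+\O((v-\delta)^n)$ as $v\to\delta$. Multiplying by
$v^{\alpha+n}e^{-\beta/v}$, we find $q(v)=g(v)+\O((v-\delta)^n)$.
\end{proof}

\section{The limiting kernel}

\subsection{Expression for the kernel at finite $n$}

\begin{proposition}\label{prop:exact}
Let $\beta$ and $\delta$ be as in \eqref{defKtilde}, suppose that $\delta<1$,
and put
\begin{equation}\label{defFn}
 F_n(z)=e^{-\beta z}(1-\delta z)^{-n}.
\end{equation}
Then for $x,y>0$,
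\begin{equation}\label{exact}
 \widetilde K_n(x,y)=\frac{e^{\delta(x-y)}}{(2\pi i)^2}
 \int_{v\in H}\int_{u\in\gamma}
 \frac{u^\alpha F_n(1/u)}{v^\alpha F_n(1/v)}\,e^{yv-xu}\,\frac{du\,dv}{v-u}.
\end{equation}
\end{proposition}

\begin{proof}
Let $q$ and $g$ be as in Lemma~\ref{lem:taylor}. By \eqref{expansion} and
\eqref{hankel},
\begin{equation}\label{inversion}
 \widetilde K_n(x,y)=\frac{e^{-\delta y}}{2\pi i}
 \int_Hv^{-\alpha-n}e^{\beta/v}q(v)\,e^{vy}\,dv.
\end{equation}
The point $\delta$ lies inside $\gamma$, and $H$ lies outside. For $v\in H$ we
have Hermite's formula
\begin{equation}\label{hermite}
 \frac{q(v)}{(v-\delta)^n}
 =\frac1{2\pi i}\int_\gamma\frac{q(u)}{(u-\delta)^n}\,\frac{du}{v-u}
 =\frac1{2\pi i}\int_\gamma\frac{g(u)}{(u-\delta)^n}\,\frac{du}{v-u}.
\end{equation}
The first equality is Cauchy's formula for the exterior of $\gamma$, where
$q(u)/(u-\delta)^n$ is analytic and vanishes at infinity. The second is
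Cauchy's theorem, because $(g(u)-q(u))/(u-\delta)^n$ is analytic inside
$\gamma$ by Lemma~\ref{lem:taylor}, and is continuous up to $\gamma$. For the
continuity at $u=0$, note that $\alpha+n>0$ and that $|e^{-\beta/u}|\le1$ in
the right half-plane.

Now insert \eqref{hermite} into \eqref{inversion}. Since
\[
 \frac{g(u)}{(u-\delta)^n}=u^\alpha F_n(1/u)\,e^{(\delta-u)x},\qquad
 v^{-\alpha-n}e^{\beta/v}(v-\delta)^n=\frac1{v^\alpha F_n(1/v)},
\]
the result is \eqref{exact}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $(x_n,y_n,\tau_n)\to(x,y,\tau)\in(0,\infty)^2\times\R$, and take
$t=t^*-c^*\tau_n/\sqrt n$. We prove that
$\widetilde K_n(x_n,y_n)\to\Kcrit(x,y;\tau)$. As the sequence is arbitrary,
this gives both \eqref{limit} and the uniformity on compact sets.

From \eqref{tstar} and \eqref{defKtilde} we get $\sqrt n\,\delta\to1$. In
particular Proposition~\ref{prop:exact} applies for large $n$. Using
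$a(1-t)-t=(t^*-t)/(1-t^*)$, we also get
\[
 \beta-n\delta=c^*\sqrt n\;\frac{a(1-t)-t}{t^2(1-t)}
 =\frac{(t^*)^2(1-t^*)}{t^2(1-t)}\,\tau_n\to\tau.
\]
Expanding $\log(1-\delta z)$, we conclude that
\begin{equation}\label{Fnlimit}
 F_n(z)=\exp\left(-(\beta-n\delta)z+\tfrac12n\delta^2z^2+\O(n\delta^3)\right)
 \to e^{-\tau z+z^2/2}=F(z),
\end{equation}
uniformly for $z$ in bounded sets. So the integrand of \eqref{exact}, taken at
$(x_n,y_n)$, converges to that of \eqref{Kcrit2} for all
$u\in\gamma\setminus\{0\}$ and $v\in H$. Moreover $e^{\delta(x_n-y_n)}\to1$.

It remains to find an integrable bound. For $v\in H$ we have $|1/v|\le1/2$, so
that $1/F_n(1/v)$ is uniformly bounded by \eqref{Fnlimit}. For
$u\in\gamma\setminus\{0\}$ we have $\Re(1/u)=1$. Hence
$|e^{-\beta/u}|=e^{-\beta}$ and $|1-\delta/u|\ge1-\delta$, which gives
\begin{equation}\label{key}
 |F_n(1/u)|\le e^{-\beta}(1-\delta)^{-n}=F_n(1).
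\end{equation}
The right-hand side is bounded, again by \eqref{Fnlimit}. Finally, on the
contours we have $|v-u|\ge1$, $\Re u\ge0$ and $\Re v\le2$. For large $n$ we
have $y/2\le y_n\le2y$, and the modulus of the integrand is then at most
\[
 C\,|u|^\alpha\,|v|^{-\alpha}e^{(y/2)\Re v},
\]
with $C$ independent of $n$, $u$ and $v$. This function is integrable on
$\gamma\times H$, because $\alpha>-1$ and $y>0$. The theorem follows by
dominated convergence. \qed

\begin{remark}
The value of the critical time can be read off from \eqref{defFn}. The linear
term of $\log F_n$ vanishes precisely when $\beta=n\delta$, that is, when
$a(1-t)=t$.
\end{remark}

\appendix
\section{The Riemann-Hilbert form of the kernel}\label{app}

Theorem 1.2 of \cite{KMW2} is stated for the expression
\begin{equation}\label{KRH}
 K_n(x,y;t)=\frac1{2\pi i(x-y)}
 \begin{pmatrix}0&w_{1,n}(y)&w_{2,n}(y)\end{pmatrix}
 Y_+^{-1}(y)\,Y_+(x)\,e_1,
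\end{equation}
where $e_1=(1,0,0)^T$ and $Y$ solves the following problem.

\begin{rhproblem}
The $3\times3$ matrix function $Y$ is analytic off $[0,\infty)$ and satisfies
\begin{enumerate}
\item $Y_+=Y_-\,(I+w_{1,n}E_{12}+w_{2,n}E_{13})$ on $(0,\infty)$, where the
$E_{ij}$ are the matrix units;
\item $Y(z)=(I+\O(1/z))\diag(z^n,z^{-n_1},z^{-n_2})$ as $z\to\infty$;
\item as $z\to0$, the first and third columns are bounded, and the second is
$\O(|z|^\alpha)$, $\O(\log|z|)$ or $\O(1)$ according as $\alpha<0$, $\alpha=0$
or $\alpha>0$.
\end{enumerate}
\end{rhproblem}

The equality of \eqref{KRH} and \eqref{defK} is standard, see
\cite[Section 2]{DK} and \cite[Section 2.2]{KMW1}. For completeness we verify
directly that \eqref{KRH} satisfies \eqref{K1} and \eqref{K2}. All isolated
singularities at $0$ that occur below are $o(1/|z|)$, and so they are
removable.

By Liouville's theorem $\det Y=1$. The first column of $Y$ and the last two
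rows of $Y^{-1}$ have no jump, so their entries are polynomials. Write
\[
 Y^{-1}(z)\,Y(x)\,e_1=\big(A_0(z),A_1(z),A_2(z)\big)^T.
\]
For $j=1,2$, the entry $A_j$ is a polynomial in $x$ and $z$. It has degree at
most $n_j$ in $z$ and vanishes for $z=x$. Hence
\[
 K_n(x,y;t)=\frac{w_{1,n}(y)A_1(y)+w_{2,n}(y)A_2(y)}{2\pi i(x-y)}
\]
is a polynomial in $x$ with coefficients in $\mathcal W_n$. This proves
\eqref{K1}, and shows that it is enough to prove \eqref{K2} for $x<0$.

For such $x$ we have $A_0(x)=1$. The function $(A_0(z)-1)/(z-x)$ is therefore
analytic off $[0,\infty)$, and its additive jump at $y>0$ is
$2\pi iK_n(x,y;t)$. Also $A_0(z)=\O(z^{-n})$ at infinity. The
Sokhotski-Plemelj formula and Liouville's theorem give
\[
 \int_0^\infty\frac{K_n(x,y;t)}{y-z}\,dy=\frac{A_0(z)-1}{z-x}
 =\frac1{x-z}+\O(z^{-n-1}),\qquad z\to-\infty.
\]
Comparing the coefficients of $z^{-1},\dots,z^{-n}$, we obtain \eqref{K2}.

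\end{document}
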